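\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Cyl}{\mathcal C}

\title{\bfseries Complete singular Yamabe metrics at prescribed points\\
from finite bubble towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a nonempty finite subset of a closed connected Riemannian
manifold $(M^n,g)$, $n\ge3$. Han, Jiang, Wang, Xiong and Zhang proved that
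$M\setminus P$ has a complete conformal metric of positive constant scalar
curvature exactly when the Yamabe constant is positive and $M\setminus P$
is not a round sphere with one puncture. We give a short proof, which is
the same in all dimensions. We place a finite tower of bubbles at each
puncture, solve the equation modulo finitely many directions in the
supremum norm, and select the parameters by a no-retraction argument. The
estimates do not depend on the height of the towers, and the metric is
obtained by letting the height tend to infinity.
\end{abstract}

\section{Introduction}

The singular Yamabe problem with positive curvature asks whether the
complement of a given closed set in a compact manifold admits a complete
conformal metric whose scalar curvature is a positive constant. For finite
sets, Han, Jiang, Wang, Xiong and Zhang recently gave the full answer
\cite[Theorem 1.1]{HJWXZ}. This paper contains a short proof of their
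theorem. We denote the Yamabe constant by $Y(M,[g])$, and call $[g]$
\emph{round} if $(M,[g])$ is conformally diffeomorphic to the standard
sphere.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a closed connected smooth Riemannian manifold with
$n\ge3$, and let $P=\{p_1,\dots,p_m\}\subset M$ with $m\ge1$. The following
are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some metric conformal to $g$ on $M\setminus P$ is complete and has
positive constant scalar curvature.
\item $Y(M,[g])>0$, and $m\ge2$ if $[g]$ is round.
\end{enumerate}
\end{theorem}

Existence on the round sphere is due to Schoen \cite{schoen}. Mazzeo and
Pacard \cite{mp} found another proof, and Li and Zhang \cite{lz} extended
the result to closed sets of dimension less than $(n-2)/2$. On other
manifolds, Byde \cite{byde} and Silva Santos \cite{santos} attached ends to
a nondegenerate solution under flatness assumptions at the punctures. Chen
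and Ma \cite{cm} treated every positive conformal class when $m\ge2$.

The proofs in \cite{HJWXZ} and \cite{cm} construct exact ends asymptotic to
Fowler solutions, match their Cauchy data to an exterior solution, and
study a renormalized action. The argument below uses none of these steps.
It quotes no gluing theorem, and it also covers the round sphere. Besides
standard elliptic theory, it relies on four classical results, each stated
where it is used: the solution of the compact Yamabe problem, the
classification of entire solutions, the second variation of total scalar
curvature at the sphere, and semialgebraic choice. In
\cite[Corollary 1.2]{HJWXZ} the ends are also given Fowler asymptotics with
prescribed neck ratios. That refinement is not part of
Theorem~\ref{thm:main}, and we do not reprove it.

Several ideas are taken from earlier work. From \cite{HJWXZ} come the use
of the whole set of Yamabe minimizers as background (compare \cite{ens}),
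the parametrization of the bubbles, the compactly supported constraints,
and the balance that fixes the scale of the first bubble. The curvature
term in that balance and its sign appear in \cite[Section 6]{part1}, and
have antecedents in \cite{brendle,kms}; we include a proof. Ends made of
chains of bubbles go back to \cite{schoen}, and infinite chains are treated
by Lyapunov--Schmidt reduction in \cite{malchiodi,adgw}. Limits of
solutions with more and more bumps are familiar from other problems, for
example \cite{cps}. The linear estimate follows the usual blow-up scheme
\cite{dfm}, and the selection lemma is a case of Wa\.zewski's principle
\cite{waz}.

\subsection*{Overview of the proof}

We make each puncture a cylindrical end with axial coordinate $t$. A bubble
is then a bump of unit height that decays exponentially in $t$. If a
solution is close to infinitely many such bumps on every end, its metric is
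complete.

\medskip\noindent\textit{Finite towers.}
We take a background near the Yamabe minimizers and put $N$ bubbles on each
end, so far apart that consecutive ones meet at height about $\eps$. Only
the first bubble on an end feels the curvature at order $\eps$, and we
correct it once. The error is then $o(\eps)$ in the unweighted supremum
norm. A contraction solves the equation up to a residual supported near the
background and the bubble centers, uniformly in $N$.

\medskip\noindent\textit{A constant force on the last bubble.}
Neighboring bubbles attract, so a finite tower is not in equilibrium. We
subtract from the action $\eps^2$ times the position of the last bubble on
each end. At a critical point only the last bubbles keep a residual, and
they escape to infinity with $N$. When the gaps between bubbles are used as
variables, the leading part of the action is a sum of decoupled terms. Its
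error in each gap is $o(\eps^2)$, however many bubbles lie beyond that gap.
This follows from the Pohozaev identity, and it is the reason that finite
towers suffice.

\medskip\noindent\textit{Selection.}
On the boundary of the parameter set, the action behaves as at a maximum in
the gaps and as at a minimum in the other variables. The no-retraction
theorem then gives a critical point.

\section{The equation and the compact background}

We first prove that (i) implies (ii). We then construct the family of
smooth functions to which the towers will be attached.

\subsection{Normalization and the necessary conditions}

Put $k=(n-2)/2$ and $c_n=\frac{n-2}{4(n-1)}$, and define
\[
 L_g=-\Delta_g+c_n\Scal_g,\qquad F(u)=2k^2u_+^{n/k},\qquad
 f(u)=F'(u)=n(n-2)u_+^{1+2/k}.
\]
If $u>0$ and $L_gu=f(u)$, then $u^{2/k}g$ has scalar curvature $4n(n-1)$.
The action and the Taylor remainder of $f$ are
\[
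 J_g(u)=\int\Bigl(\tfrac12uL_gu-F(u)\Bigr)\dd V_g,\qquad
 \mathcal N_u(w)=f(u+w)-f(u)-f'(u)w.
\]
Note that $f'$ is uniformly continuous on bounded sets and $f'(0)=0$. The
symbol $\perp$ always refers to $L^2$. Since $n\ge3$, the space
$C_c^\infty(M\setminus P)$ is dense in $H^1(M)$.

\begin{proposition}\label{prop:necessary}
In Theorem~\ref{thm:main}, \textup{(i)} implies \textup{(ii)}.
\end{proposition}
\begin{proof}
After scaling, the conformal factor $u$ solves $L_gu=f(u)>0$ on
$M\setminus P$. For $\varphi\in C_c^\infty(M\setminus P)$,
\[
 \int\varphi L_g\varphi=\int u^2|\nabla(\varphi/u)|^2+\int\frac{f(u)}u\varphi^2 .
\]
Let $\varphi$ converge in $H^1$ and almost everywhere to a first
eigenfunction of $L_g$. By Fatou's lemma the first eigenvalue is positive,
so $Y(M,[g])>0$. If $[g]$ is round and $m=1$, we obtain a positive solution
of $-\Delta u=f(u)$ on $\R^n$. Every such solution has the form
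$(\lambda/(\lambda^2+|x-y|^2))^k$ \cite[Corollary 8.2]{cgs}, and its metric
is incomplete.
\end{proof}

\subsection{Backgrounds near the Yamabe minimizers}

From now on $Y(M,[g])>0$. A \emph{background family} is a nonempty compact
manifold $D\subset C^{2,\alpha}(M)$ of smooth positive functions, possibly
with boundary, together with finite-dimensional spaces
$E_v\subset C_c^\infty(M\setminus P)$. These must depend smoothly on
$v\in D$, have supports in a fixed compact subset of $M\setminus P$, and
satisfy:
\begin{enumerate}[label=(B\arabic*)]
\item $v\perp E_v$, and $\Psi_v:=L_gv-f(v)$ belongs to $E_v$;
\item if $\phi\in H^1(M)$, $\phi\perp E_v$ and $(L_g-f'(v))\phi\in E_v$,
then $\phi=0$;
\item the $L^2$ pairing between $E_v$ and $T_vD$ is nondegenerate.
\end{enumerate}

Suppose that $[g]$ is not round, and let $\mathcal K$ be the set of
positive minimizers of the Yamabe quotient that solve $L_gv=f(v)$. By the
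theorems of Aubin and Schoen, $Y(M,[g])<Y(\Sph^n)$. This inequality implies
that $\mathcal K$ is nonempty and compact in $C^{2,\alpha}(M)$; see
\cite{lp}, where the proof of Proposition 4.4 and Theorem 4.1 bound all
minimizers uniformly.

\begin{lemma}\label{lem:background}
If $[g]$ is not round, there is a background family such that $J_g$ has
positive outward derivative at every point of $\partial D$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be a bounded open neighborhood of $\mathcal K$ in
$C^{2,\alpha}(M)$ consisting of positive functions, and let $B_v$ be the
bilinear form of $L_g-f'(v)$. By Rellich's theorem there is a
finite-dimensional space $E\subset C_c^\infty(M\setminus P)$ such that
$B_v$ is positive definite on $E^\perp\cap H^1$ for all $v\in\mathcal O$.
Set
\[
 E_v=\{\Psi\in E:\Psi\perp v\},\qquad
 \mathcal M=\{v\in\mathcal O:L_gv-f(v)\in E_v\}\supset\mathcal K .
\]
Every $v\in\mathcal M$ is smooth and satisfies (B1). In particular
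$\int vL_gv=\int vf(v)$, so $B_v(v,v)<0$. Hence $v\notin E^\perp$, the
space $E_v$ is a hyperplane in $E$, and $E_v^\perp=\R v\oplus E^\perp$.

Let $\phi$ be as in (B2). Then $B_v(\phi,\cdot)$ vanishes on $E_v^\perp$.
If $\phi\notin E^\perp$, we could write $v=c\phi+\psi$ with
$\psi\in E^\perp$ and get $B_v(v,v)=B_v(\psi,\psi)\ge0$. So
$\phi\in E^\perp$, and $B_v(\phi,\phi)=0$ gives $\phi=0$.

For a hyperplane $E'\subset E$, consider the system $v\perp E'$,
$L_gv-f(v)\in E'$. Its solutions in $\mathcal O$ are the points
$v\in\mathcal M$ with $E_v=E'$. Its linearization has index zero and is
injective by (B2). By the implicit function theorem, $\mathcal M$ is a
smooth manifold and $v\mapsto E_v$ is a local diffeomorphism to the
projective space of hyperplanes in $E$. The differential of this map sends
$\dot v$ to the functional $\Psi\mapsto\int\Psi\dot v$ on $E_v$, which
proves (B3).

On the set where $\int vL_gv=\int vf(v)$, the action is an increasing
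function of the Yamabe quotient. Thus $J_g|_{\mathcal M}$ attains its
minimum exactly on $\mathcal K$. Take a compact neighborhood $\mathcal D$
of $\mathcal K$ in $\mathcal M$. By Sard's theorem there is a regular value
$c$ above the minimum and below all values of $J_g$ on
$\partial\mathcal D$. Put $D=\{v\in\mathcal D:J_g(v)\le c\}$.
\end{proof}

\section{The metric at a puncture and a single bubble}

This section describes the effect of the metric on one bubble. The
first-order effect vanishes, and the second-order effect has a sign.

\subsection{A normal form and the cylindrical ends}

\begin{lemma}\label{lem:normal}
After a conformal change of $g$, there are disjoint charts $\{|x|\le1\}$
centered at the punctures in which
\[
 g=e^h,\qquad \operatorname{tr}h=0,\qquad h=H+O(|x|^{q+1/4}).
\]
The estimate persists under the operators $|x|\partial_{x_a}$. At each
puncture one of the following holds:
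\begin{enumerate}[label=\textup{(\alph*)}]
\item $q=k/2$ and $H=0$;
\item $q$ is an integer, $2\le q\le k/2$, and $H$ is a homogeneous
polynomial tensor of degree $q$ which is not of the form
$\mathcal L_\eta\delta+\psi\delta$ near $0$ for any smooth vector field
$\eta$ and smooth function $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the integers $l$ such that some conformal metric equals
$\delta+O(|x|^l)$ in some chart. Normal coordinates show that $l=2$ is one
of them. Dividing by $(\det g)^{1/n}$ preserves the order and makes
$h=\log g$ trace-free. If some $l$ exceeds $k/2=(n-2)/4$, then
$l\ge k/2+1/4$ and we have (a).

Otherwise let $q$ be the largest $l$, and let $H$ be the Taylor term of $h$
of degree $q$. Suppose that $H=\mathcal L_\eta\delta+\psi\delta$. Passing
to Taylor terms, we may take $\eta$ and $\psi$ homogeneous of degrees $q+1$
and $q$. The pullback of $g$ by $x\mapsto x-\eta(x)$ is then
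$(1+\psi)\delta+O(|x|^{q+1})$, which contradicts maximality. Finally, patch
the local conformal factors and dilate the charts.
\end{proof}

Fix this metric $g$. Let $X=M\setminus P$, let $\rho$ be a smooth positive
function on $X$ equal to $|x|$ in the charts, and set $L=L_{\rho^{-2}g}$.
We transfer functions to $(X,\rho^{-2}g)$ by $u\mapsto\rho^ku$, and
right-hand sides by $\Psi\mapsto\rho^{k+2}\Psi$. This preserves the
equation, the action, and the pairings $\int\Psi u$. By Hardy's inequality
it identifies $H^1(M)$ with $H^1(X)$. Integrals and norms on $X$ now refer
to $\rho^{-2}g$.

With $x=e^{-t}\theta$, each end is the half $t\ge0$ of
$\Cyl=\R\times\Sph^{n-1}$. For trace-free $h$, the metric $|x|^{-2}e^h$ has
volume form $\dd t\dd\theta$, and its conformal Laplacian has the expansion
\[
 L_0+L_1[h]+L_2[h]+\cdots,\qquad L_0=-\partial_t^2-\Delta_\theta+k^2 .
\]
Here $L_1$ and $L_2$ are formally self-adjoint. Their coefficients are
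respectively linear and quadratic in the entries of $h$ and their
cylindrical derivatives up to order two, and have no other dependence on
$t$. Since $q\ge1/4$, on each end we have, coefficient by coefficient,
\begin{equation}\label{eq:expansion}
\begin{gathered}
 L-L_0=O(e^{-qt}),\qquad L-L_0-L_1[H]=O(e^{-(q+1/4)t}),\\
 L-L_0-L_1[h]=L_2[H]+O(e^{-(2q+1/4)t}).
\end{gathered}
\end{equation}

\subsection{Bubbles}

For $\beta\in\R$ and $\zeta\in\R^n$, put $r=e^{-\beta}(1+|\zeta|^2)^{-1}$ and
\begin{equation}\label{eq:bubble}
 U=U_{\beta,\zeta}=\left(\frac{e^{t-\beta}}{1+|e^{t-\beta}\theta-\zeta|^2}\right)^k
 =|x|^k\left(\frac r{r^2+|x-r\zeta|^2}\right)^k .
\end{equation}
Then $L_0U=f(U)$. For bounded $\zeta$ we have $U\asymp e^{-k|t-\beta|}$,
and every derivative of $U$ in $(t,\theta,\beta,\zeta)$ is $O(U)$. Moreover,
\begin{equation}\label{eq:tails}
 U\sim ae^{-kt}\quad(t-\beta\to+\infty),\qquad
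 U\sim be^{kt}\quad(t-\beta\to-\infty),\qquad a=e^{k\beta},\quad b=r^k .
\end{equation}
The relative errors are $O(e^{-|t-\beta|})$, and these expansions can be
differentiated.

Let $\mathcal Z$ be the span of the $n+1$ derivatives of $U$ in
$(\beta,\zeta)$. Fix a nonzero function $0\le\vartheta\in C_c^\infty(-1,1)$,
and define
\begin{equation}\label{eq:EU}
 E_U=\{\vartheta(t-\beta)z:\ z\in\mathcal Z+\R U,\ \ \vartheta(t-\beta)z\perp U\}.
\end{equation}

\begin{lemma}\label{lem:kernel}
The pairing between $E_U$ and $\mathcal Z$ is nondegenerate. If
$\phi\in H^1(\Cyl)$, $\phi\perp E_U$ and $(L_0-f'(U))\phi\in E_U$, then
$\phi=0$.
\end{lemma}
\begin{proof}
The metric $\gamma=U^{2/k}(\dd t^2+\dd\theta^2)$ extends to a round metric
of curvature $4$ on $\Sph^n$, and
\[
 (L_0-f'(U))\phi=U^{1+2/k}(-\Delta_\gamma-4n)(\phi/U).
\]
Hence the kernel in $H^1(\Cyl)$ consists of $U$ times the first spherical
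harmonics, and it equals $\mathcal Z$. For $z\in\mathcal Z+\R U$, the
quotient $z/U$ is an affine function on the sphere, so a nonzero $z$ cannot
vanish on an open set. Therefore $\int\vartheta(t-\beta)zz'$ is an inner
product on $\mathcal Z+\R U$, which gives the first assertion. In the
second, $(L_0-f'(U))\phi$ is orthogonal to $\mathcal Z$ and hence zero.
Then $\phi\in\mathcal Z$, and $\phi\perp E_U$ gives $\phi=0$.
\end{proof}

\subsection{The curvature term}

\begin{lemma}\label{lem:curvature}
Let $H$ and $q$ be as in Lemma~\ref{lem:normal}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $h'$ is trace-free with compact support in $\Cyl$, then
$\int ZL_1[h']U=0$ for all $Z\in\mathcal Z$.
\item There is a unique $\Phi=\Phi_{\beta,\zeta}\in H^1(\Cyl)$ with
$\Phi\perp E_U$ and $(L_0-f'(U))\Phi=-L_1[H]U$. It is smooth in the
parameters, and $\Phi_{\beta,\zeta}(t,\theta)=e^{-q\beta}\Phi_{0,\zeta}(t-\beta,\theta)$.
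As $|t|\to\infty$, $\Phi_{0,\zeta}\to0$ with two derivatives, uniformly for
bounded $\zeta$.
\item There is a polynomial $\Pi$ on $\R^n$ of degree at most $2q$, zero in
case \textup{(a)} and everywhere positive in case \textup{(b)}, with the
following property. If $\partial$ is a derivative in $(\beta,\zeta)$ and
$Z=\partial U$, then
\begin{equation}\label{eq:curvature}
 \int_\Cyl\Bigl(ZL_2[H]U+\Phi L_1[H]Z-\tfrac12f''(U)Z\Phi^2\Bigr)
 =-\partial\bigl(r^{2q}\Pi(\zeta)\bigr).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For metrics $\tilde g$ on $\Sph^n$, let
$\mathcal S(\tilde g)=\int(\frac{c_n}2\Scal_{\tilde g}-2k^2)\dd V_{\tilde g}$,
so that $\mathcal S(u^{2/k}\tilde g)=J_{\tilde g}(u)$. We use the following
classical facts; see \cite[4.57--4.60]{besse} or
\cite[Lectures 1--3]{viaclovsky}. The round metric $\gamma$ is a critical
point of $\mathcal S$, and the Hessian $\mathcal S''$ at $\gamma$ is
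continuous on $H^1$. Every symmetric tensor splits as
$K=K^{\rm tt}+\mathcal L_\eta\gamma+\psi\gamma$, where $K^{\rm tt}$ is
trace-free and divergence-free, and $\eta$ is found by solving an elliptic
system. Finally,
\begin{equation}\label{eq:hessian}
 \mathcal S''(K,K)=-\frac{c_n}4\int\bigl(|\nabla K^{\rm tt}|^2+8|K^{\rm tt}|^2\bigr)\dd V_\gamma
 +\mathcal S''(\psi\gamma,\psi\gamma).
\end{equation}

Let $h'$ and $\varphi$ have compact support in $\Cyl$, and expand
$\mathcal S((U+s\varphi)^{2/k}|x|^{-2}e^{sh'})$ in $s$. The linear term
gives $\int UL_1[h']U=0$ for every bubble. Differentiating in
$(\beta,\zeta)$ proves (i). The quadratic term gives
\begin{equation}\label{eq:Q}
 \mathcal Q(h',\varphi):=\int\Bigl(\tfrac12UL_2[h']U+\varphi L_1[h']U
 +\tfrac12\varphi(L_0-f'(U))\varphi\Bigr)=\tfrac12\mathcal S''(K,K),
\end{equation}
where $K=K_{h'}+\frac{2\varphi}{kU}\gamma$ and $K_{h'}=U^{2/k}|x|^{-2}h'$.
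The squared $H^1$ norm of $K_{h'}$ is at most
$C\int_\Cyl U^2(|h'|^2+|\nabla h'|^2)$. Since $q<k$, cutting off shows that
\eqref{eq:Q} remains true for $\varphi\in H^1(\Cyl)$ and for trace-free
polynomial tensors $h'$ of degree at most $q$.

By \eqref{eq:hessian}, the function $\mathcal Q(h',\cdot)$ has a critical
point, namely the $\varphi$ that cancels the component $\psi\gamma$ of
$K_{h'}$. Its critical value is
$\frac12\mathcal S''(K_{h'}^{\rm tt},K_{h'}^{\rm tt})\le0$. For $h'=H$, the
critical points are the solutions of the equation in (ii). Adding an
element of $\mathcal Z$ makes one of them orthogonal to $E_U$. By
Lemma~\ref{lem:kernel} and the Fredholm alternative, $\Phi$ is unique and
depends smoothly on the parameters in $H^1$. The scaling law follows from
the homogeneity of $H$. The source $L_1[H]U_{0,\zeta}$ and its derivatives
are $O(e^{-(k-q)|t|})$, so elliptic estimates on unit bands give the decay.

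In case (b) the critical value is strictly negative. Otherwise
$K_H^{\rm tt}=0$, so $H=\mathcal L_\eta\delta+\psi'\delta$ on $\R^n$, with
$\eta$ and $\psi'$ smooth by elliptic regularity. This was excluded. The
substitution $x=r(\zeta+y)$ takes the bubble \eqref{eq:bubble} to $U_{0,0}$
and takes $H$ to $r^qH(\zeta+y)$. For the fixed bubble $U_{0,0}$, the
critical value is a quadratic form in the tensor. Hence
$\mathcal Q(H,\Phi)=-r^{2q}\Pi(\zeta)$ with $\Pi$ as stated. Differentiate
this identity in $(\beta,\zeta)$. The derivative of $\Phi$ does not
contribute because $\Phi$ is critical, and we obtain \eqref{eq:curvature}.
\end{proof}

\section{Finite towers and their action}

We now attach $N$ bubbles to a background on each end, solve the equation
up to a finite-dimensional residual, and differentiate the action.

\subsection{The approximate solution}

Fix a background family $D$ and constants $R,A>0$. Fix also an integer
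$j_0\ge2$ with $q_i(j_0-1)>k$ at every puncture $p_i$. Let $N\ge j_0$, let
$\eps>0$ be small, and define $T$ by $e^{-kT}=\eps^2$. The parameters
$\xi=(v,\zeta_{ij},s_{ij})$, $1\le i\le m$, $1\le j\le N$, range over
\[
 \mathcal B=\{v\in D,\ |\zeta_{ij}|\le R,\ |s_{ij}|\le A\}.
\]
\emph{All estimates $O(\cdot)$ and $o(\cdot)$ are taken as $\eps\to0$, and
are uniform in $N$, $j$ and $\xi$.} We omit the index $i$ when working on
one end. The gaps and the positions of the bubbles are
\[
 \tau_1=\frac1q\log\frac1\eps+s_1,\qquad \tau_j=T+s_j\quad(j\ge2),\qquad
 \beta_j=\tau_1+\dots+\tau_j .
\]
Since $q\le k/2$, we have
\begin{equation}\label{eq:scales}
 \tau_j\ge T-A,\qquad e^{-q\beta_1}\asymp\eps,\qquad
 e^{-q\beta_j}=o(\eps)\quad(j\ge2).
\end{equation}
Let $U_j=U_{\beta_j,\zeta_j}$, with constants $r_j,a_j,b_j$ as in
\eqref{eq:bubble} and \eqref{eq:tails}. Let $a_0$ be the value at $p_i$ of
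the original function $v$ on $M$, so that $v=a_0e^{-kt}(1+O(e^{-t}))$ on
the end. Put $b_{N+1}=0$. Set $\Phi_1=\Phi_{\beta_1,\zeta_1}$ and
$\Phi_j=0$ for $j\ge2$.

Let $\chi$ be a cutoff with bounded derivatives, equal to one for
$|t|\le3T/4$ and to zero for $|t|\ge3T/4+1$. Extending $\chi(t)$ by one off
the ends, define
\[
 \bar u=\chi(t)v+\sum_{i,j}\chi(t-\beta_{ij})(U_{ij}+\Phi_{ij}),\qquad
 E_\xi=E_v\oplus\bigoplus_{i,j}E_{U_{ij}} .
\]
The summands of $E_\xi$ have disjoint supports, and on each of these
supports only the corresponding summand of $\bar u$ is nonzero. Hence
$\bar u\perp E_\xi$. Let $\Omega$ be the bounded domain obtained by cutting
the ends at $t=T_*$, where $T_*$ exceeds $\beta_{iN}+T$ for all $i$ and all
$\xi\in\mathcal B$.

\begin{lemma}\label{lem:error}
$\|L\bar u-f(\bar u)-\Psi_v\|_\infty=o(\eps)$.
\end{lemma}
\begin{proof}
First consider each summand before it is cut off. The background has
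residual $\Psi_v$. For $j\ge2$ the residual is
$(L-L_0)U_j=O(e^{-q\beta_j})=o(\eps)$. For $j=1$ it is
\[
 (L-L_0-L_1[H])U_1+(L-L_0)\Phi_1-\mathcal N_{U_1}(\Phi_1).
\]
The first term is $O(e^{-(q+1/4)\beta_1})=o(\eps)$, by \eqref{eq:expansion}
and $q+1/4\le k$. The other two are $o(\eps)$, because $\Phi_1=O(\eps)$ in
$C^2$ and $t\ge T/4-A-1$ on the support of the cutoff.

Where a cutoff varies, its summand is $o(\eps)$ in $C^2$, since
$e^{-3kT/4}=\eps^{3/2}$ and $\Phi_{0,\zeta}$ decays. At most two summands
$V,V'$ are nonzero at any point. Where they overlap, both are $o(1)$ and
one is $O(\eps)$. Hence $f(V+V')-f(V)-f(V')=o(\eps)$.
\end{proof}

\subsection{The projected equation}

\begin{proposition}\label{prop:reduction}
For small $\eps$, independent of $N$, there are functions
$u=u_\xi=\bar u+\phi\in C^2(\overline\Omega)$ such that
\[
 u|_{\partial\Omega}=0,\qquad u\perp E_\xi,\qquad \Psi:=Lu-f(u)\in E_\xi,
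\]
\[
 \|\phi\|_{C^1}+\|\Psi-\Psi_v\|_\infty=o(\eps),\qquad \|u\|_{C^2}=O(1).
\]
The map $\xi\mapsto u_\xi$ is $C^1$ from $\mathcal B$ to $W^{2,2n}(\Omega)$.
\end{proposition}
\begin{proof}
\noindent\textit{Step 1. The linear problem.}
We claim that, for each $w\in L^\infty(\Omega)$, the problem
\begin{equation}\label{eq:linear}
 (L-f'(\bar u))\phi=w+\Psi',\qquad \phi|_{\partial\Omega}=0,\qquad
 \phi\perp E_\xi,\qquad \Psi'\in E_\xi
\end{equation}
has a unique solution, with $\|\phi\|_\infty+\|\Psi'\|_\infty\le C\|w\|_\infty$.
The problem is Fredholm of index zero, so it suffices to prove the
estimate. If it fails, there is a sequence with $\eps\to0$,
$\|\phi\|_\infty+\|\Psi'\|_\infty=1$ and $\|w\|_\infty\to0$.

Choose a large fixed $\Lambda$, and consider the core $X\setminus\{t>\Lambda\}$
and the bands $\{|t-\beta_{ij}|\le\Lambda\}$. These sets contain the
support of $\Psi'$. Outside them the zeroth-order coefficient of
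$L-f'(\bar u)$ is at least $k^2/2$. By the maximum principle,
$\sup(|\phi|+|\Psi'|)\ge c>0$ on one of them. Translate if that set is a
band, and pass to a subsequence. Elliptic estimates give a nonzero limit
$(\phi,\Psi')$, with $\phi$ bounded, such that either
\[
 (L-f'(v))\phi=\Psi'\in E_v,\quad \phi\perp E_v\quad\text{on }X,
 \qquad\text{or}\qquad
 (L_0-f'(U))\phi=\Psi'\in E_U,\quad \phi\perp E_U\quad\text{on }\Cyl .
\]
For large $|t|$, compare $\pm\phi$ with the supersolution
$Ce^{-k|t|/2}+\delta e^{k|t|/2}$ and let $\delta\to0$. This shows that
$\phi$ decays exponentially, so $\phi\in H^1$. By (B2) or
Lemma~\ref{lem:kernel}, $\phi=0$ and hence $\Psi'=0$, a contradiction.

\medskip\noindent\textit{Step 2. The nonlinear problem.}
We must solve \eqref{eq:linear} with $\Psi'=\Psi-\Psi_v$ and
\[
 w=-(L\bar u-f(\bar u)-\Psi_v)+\mathcal N_{\bar u}(\phi).
\]
On a fixed small ball in $C^0(\overline\Omega)$, the map
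$\mathcal N_{\bar u}$ has Lipschitz constant at most $1/(2C)$. The
contraction principle and Lemma~\ref{lem:error} give a unique solution in
this ball, with $\|\phi\|_\infty+\|\Psi'\|_\infty=o(\eps)$. Then
$L\phi=o(\eps)$ in $L^\infty$, and local elliptic estimates, up to the
boundary, give the $C^1$ bound. Schauder estimates for $Lu=f(u)+\Psi$ give
the $C^2$ bound. The linearization at $u$ is a small perturbation of
\eqref{eq:linear}, so the implicit function theorem gives the $C^1$
dependence.
\end{proof}

\subsection{The derivatives of the action}

Let $J(\xi)=\int_\Omega(\frac12uLu-F(u))$ for $u=u_\xi$, and write
$\Psi=\Psi_0+\sum\Psi_{ij}$ according to the summands of $E_\xi$. Along any
variation of the parameters, $\dot J=\int\Psi\dot u$. We may use either the
gaps $\tau_j$ or the positions $\beta_j$ as coordinates. Thus
$\partial_{\beta_j}$ moves one bubble, whereas
$\partial_{\tau_j}=\sum_{l\ge j}\partial_{\beta_l}$ moves all bubbles from
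the $j$th on.

Consider a unit variation of $(\beta_j,\zeta_j)$ alone, with $Z=\dot U_j$,
or of $v$ alone. Extend $\Psi$ to a curve in $E_\xi$ by freezing its
coefficients in a smooth basis. Differentiating $\int\Psi\phi=0$ gives
$\dot J=\int\Psi\dot{\bar u}-\int\dot\Psi\phi$. Only one component of
$\Psi$ moves, and $\phi$ and $\dot\Phi_j$ are $O(\eps)$. In the two cases
we obtain
\begin{equation}\label{eq:local}
 \dot J=\int\Psi_jZ+O(\eps\|\Psi_j\|_\infty),\qquad
 \dot J=\int\Psi_0\dot v+O(\eps\|\Psi_0\|_\infty).
\end{equation}

Put $\omega=|\Sph^{n-1}|$, and define the model action
\begin{equation}\label{eq:model}
 \mathcal G(\xi)=-\sum_{i=1}^m\Bigl(r_{i1}^{2q_i}\Pi_i(\zeta_{i1})
 +2k\omega\sum_{j=1}^Na_{i,j-1}b_{ij}\Bigr).
\end{equation}

\begin{proposition}\label{prop:gradient}
If $\partial$ is the derivative in one gap $\tau_{ij}$ or in one component
of $\zeta_{ij}$, then $\partial J=\partial\mathcal G+o(\eps^2)$.
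\end{proposition}
\begin{proof}
\noindent\textit{Step 1. Moving one bubble.}
We prove the formula when $\partial$ is a derivative in
$(\beta_j,\zeta_j)$. Put $U=U_j$, $Z=\partial U$, $w=u-U$ and
$S=\{|t-\beta_j|\le T/2\}$. On $S$ we have $U\ge c\eps$ and
$\|w\|_{C^1}=O(\eps)$. At bounded distance from $t=\beta_j$ we have
$w=\Phi_j+o(\eps)$. On $\partial S$, with one derivative,
\begin{equation}\label{eq:necks}
 w=a_{j-1}e^{-kt}+o(\eps)\quad(t=\beta_j-\tfrac T2),\qquad
 w=b_{j+1}e^{kt}+o(\eps)\quad(t=\beta_j+\tfrac T2).
\end{equation}
(If $j=1$ and $q<k/2$, both sides of the first formula are $o(\eps)$.)

Since $\|\Psi_j\|_\infty=o(\eps)$, formula \eqref{eq:local} gives
$\partial J=\int_SZ(Lu-f(u))+o(\eps^2)$. Now
\[
 Lu-f(u)=(L-L_0)U+(L-f'(U))w-\mathcal N_U(w),\qquad (L-f'(U))Z=(L-L_0)Z .
\]
On $\partial S$, the functions $Z,w$ are $O(\eps)$ in $C^1$ and
$L-L_0=o(1)$. Green's formula therefore gives
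\begin{equation}\label{eq:test}
\begin{aligned}
 \partial J={}&\Bigl[\int_{\Sph^{n-1}}(Z_tw-Zw_t)\dd\theta\Bigr]_{\beta_j-T/2}^{\beta_j+T/2}\\
 &+\int_S\Bigl(Z(L-L_0)U+w(L-L_0)Z-Z\mathcal N_U(w)\Bigr)+o(\eps^2).
\end{aligned}
\end{equation}
By \eqref{eq:tails} and \eqref{eq:necks}, the boundary term is
$-2k\omega\,\partial(a_jb_{j+1}+a_{j-1}b_j)+o(\eps^2)$.

Apply Lemma~\ref{lem:curvature}(i) to $h$ multiplied by a cutoff that
equals one on $S$ and vanishes at distance one from $S$. In the transition
bands, $U$ and $Z$ are $O(\eps)$ and $h=o(1)$. Hence
$\int_SZL_1[h]U=o(\eps^2)$, and we may replace $Z(L-L_0)U$ by
$Z(L-L_0-L_1[h])U$ in \eqref{eq:test}. Since $|w|\le CU$ on $S$, we also
have $|Z\mathcal N_U(w)|\le CU^{2/k}w^2$. By \eqref{eq:expansion} and
\eqref{eq:scales}, the resulting integrand is bounded by
\[
 C\eps^2\bigl(e^{-(k-q)|t-\beta_j|}+e^{-2|t-\beta_j|}\bigr).
\]
At bounded distance from $t=\beta_j$, it is $o(\eps^2)$ if $j\ge2$. If
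$j=1$, it differs there by $o(\eps^2)$ from the integrand in
\eqref{eq:curvature}, which obeys the same bound. By dominated convergence,
the integral is $o(\eps^2)$ for $j\ge2$, and is
$-\partial(r_1^{2q}\Pi(\zeta_1))+o(\eps^2)$ for $j=1$. Thus
$\partial J=\partial\mathcal G+o(\eps^2)$.

\medskip\noindent\textit{Step 2. Stretching one gap.}
Adding the formulas of Step 1 over all $l\ge j$ would accumulate up to $N$
errors. We use the Pohozaev identity instead. Suppose first that $j\ge j_0$,
and put $t_j=\beta_j-T/2$. Varying $\tau_j$ translates the spaces $E_{U_l}$
with $l\ge j$ on this end and fixes all the others. Differentiating
$u\perp E_\xi$ gives $\int\Psi_l\dot u=-\int\Psi_lu_t$ for the translated
components, and zero for the other components. Hence, exactly,
\[
 \partial_{\tau_j}J=-\int_{t_j<t<T_*}(Lu-f(u))\,u_t .
\]
The function
\[
 \mathcal H(t)=\int_{\Sph^{n-1}}\Bigl(\tfrac12u_t^2-\tfrac12|\nabla_\theta u|^2
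 -\tfrac{k^2}2u^2+F(u)\Bigr)\dd\theta
\]
satisfies $\mathcal H'=-\int(L_0u-f(u))u_t\dd\theta$. Since $u$ is bounded
in $C^2$, it follows that
\[
 \partial_{\tau_j}J=\mathcal H(T_*)-\mathcal H(t_j)+O(e^{-qt_j}).
\]
The last term is $o(\eps^2)$, because $t_j\ge(j_0-1)T$ and $q(j_0-1)>k$.
Near $t=T_*$ we have $u=\phi$, so $\mathcal H(T_*)=o(\eps^2)$. At $t=t_j$
we have $u=a_{j-1}e^{-kt}+b_je^{kt}+o(\eps)$ in $C^1$, and both terms are
$O(\eps)$. Therefore
\[
 \partial_{\tau_j}J=2k^2\omega\,a_{j-1}b_j+o(\eps^2)
 =\partial_{\tau_j}\mathcal G+o(\eps^2).
\]
For $j<j_0$, write
$\partial_{\tau_j}=\partial_{\beta_j}+\dots+\partial_{\beta_{j_0-1}}+\partial_{\tau_{j_0}}$
and apply Step 1 fewer than $j_0$ times.
\end{proof}

\section{Selection of the parameters and proof of the theorem}

We look for a critical point of
\[
 I(\xi)=J(\xi)-\eps^2\sum_{i=1}^m\beta_{iN}=J(\xi)-\eps^2\sum_{i,j}\tau_{ij}.
\]
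At such a point, $J$ is stationary in $v$ and in $(\beta_{ij},\zeta_{ij})$
for $j<N$. For small $\eps$, formula \eqref{eq:local}, (B3) and
Lemma~\ref{lem:kernel} then give
\begin{equation}\label{eq:vanish}
 \Psi_0=0,\qquad \Psi_{ij}=0\quad(j<N).
\end{equation}

\subsection{Two finite-dimensional lemmas}

\begin{lemma}\label{lem:waz}
Let $B$ be a product of nonempty compact manifolds with possibly empty
boundary, let $B'=[-A,A]^d$, and let $I\in C^1(B\times B')$. Suppose that
at each boundary point there is a vector $\nu$ with $\dd I(\nu)<0$ which is
tangent or inward at each face of $B$ through the point, and tangent or
outward at each face of $B'$ through the point. Then $I$ has a critical
point.
\end{lemma}
\begin{proof}
Suppose not. Perturbing $\nu$, we find at every point a vector with
$\dd I<0$ that is strictly inward at the faces of $B$ and strictly outward
at the faces of $B'$. These conditions are open and convex, so a partition
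of unity gives a smooth vector field satisfying them. Along its flow $I$
decreases at a rate bounded away from zero. Hence every trajectory reaches
$B\times\partial B'$ in finite time. By transversality, the first hitting
time is continuous. Fix $y\in B$, and send $s\in B'$ to the second
component of the first hitting point of $(y,s)$. This is a retraction of
$B'$ onto $\partial B'$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $\sigma>0$, and let $\Pi$ be either zero or a positive polynomial on
$\R^n$ of degree at most $2\sigma$. The following holds for all large $R$.
If $c\ge0$ and $\Pi+c>0$, then at each point of $\{|\zeta|=R\}$ the
function
\[
 G(\zeta)=(1+|\zeta|^2)^{-2\sigma}(\Pi(\zeta)+c)
\]
has positive derivative along some vector $\nu$ with $\nu\cdot\zeta\le0$.
\end{lemma}
\begin{proof}
If $\nabla\Pi$ is not radial at $\zeta$, take $\nu$ tangent to the sphere.
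Otherwise take $\nu=-\zeta$. For $R\ge2$ we have $4R^2/(1+R^2)>3$, so this
choice works if $\Pi=0$ or if $\zeta\cdot\nabla\Pi<3\sigma\Pi$. It remains
to show that, for $\Pi>0$, the semialgebraic set
\[
 \Sigma=\{\zeta:\ \nabla\Pi(\zeta)\text{ is radial},\ \ \zeta\cdot\nabla\Pi\ge3\sigma\Pi\}
\]
is bounded. An unbounded semialgebraic set contains a $C^1$ curve
$\zeta(R)$ with $|\zeta(R)|=R$, defined for all large $R$. (This is
semialgebraic choice, together with the piecewise smoothness of
semialgebraic functions of one variable \cite[Chapters 6 and 7]{vdd}.)
Along such a curve in $\Sigma$, the gradient is radial and
$\zeta\cdot\zeta'=R$, so
\[
 \frac{\dd}{\dd R}\Pi(\zeta(R))=\frac{\zeta\cdot\nabla\Pi}R\ge\frac{3\sigma}R\,\Pi(\zeta(R)).
\]
Thus $\Pi(\zeta(R))\ge c'R^{3\sigma}$ with $c'>0$, which contradicts the
bound on the degree.
\end{proof}

\subsection{The nonround case}\label{sec:nonround}

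\begin{proof}[Proof of Theorem~\ref{thm:main} for nonround classes]
By Proposition~\ref{prop:necessary}, only existence remains. Take $D$ from
Lemma~\ref{lem:background}.

\medskip\noindent\textit{Step 1. A critical point for every $N$.}
The terms $a_{i0}b_{i1}$ with $q_i<k/2$ are $o(\eps^2)$, together with
their derivatives. Apart from these, the model \eqref{eq:model} is a sum
over $(i,j)$ of terms $-\eps^2e^{-2\sigma s}G(\zeta)$. Here
$(s,\zeta)=(s_{ij},\zeta_{ij})$, and $G>0$ is as in Lemma~\ref{lem:ball},
with
\[
 (\sigma,\Pi,c)=
 \begin{cases}
 (q_i,\Pi_i,0),&j=1,\ q_i<k/2,\\
 (k/2,\Pi_i,2k\omega a_{i0}),&j=1,\ q_i=k/2,\\
 (k/2,0,2k\omega),&j\ge2.
 \end{cases}
\]
Proposition~\ref{prop:gradient} gives
\begin{equation}\label{eq:signs}
 \eps^{-2}\partial_sI=2\sigma e^{-2\sigma s}G(\zeta)-1+o(1),\qquad
 \eps^{-2}\nabla_\zeta I=-e^{-2\sigma s}\nabla G(\zeta)+o(1).
\end{equation}
Choose $R$ by Lemma~\ref{lem:ball}, for all the finitely many pairs
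$(\sigma,\Pi)$. The functions $G$ form a compact family and are bounded
between positive constants on $|\zeta|\le R$. Choose $A$ so that
$2\sigma e^{-2\sigma s}G$ is less than $1/2$ at $s=A$ and greater than $2$
at $s=-A$. Then take $\eps$ small, independently of $N$.

We apply Lemma~\ref{lem:waz}, with the $s_{ij}$ as coordinates on $B'$. On
a face $s_{ij}=\pm A$, take $\nu=\pm\partial_{s_{ij}}$. On a face
$|\zeta_{ij}|=R$, take the vector from Lemma~\ref{lem:ball}; by compactness
it may be chosen of unit length with $\nu\cdot\nabla G$ bounded below by a
positive constant. In both cases \eqref{eq:signs} gives $\dd I(\nu)<0$. On
$\partial D$, take the inward unit normal $\dot v$. By \eqref{eq:local} and
Proposition~\ref{prop:reduction},
\[
 \dd I(\dot v)=\int\Psi_v\dot v+O(\eps)=\dd J_g(v)\dot v+O(\eps)<0 .
\]
Each of these vectors is tangent to all other faces. Hence $I$ has a
critical point for every $N$. By \eqref{eq:vanish}, the corresponding
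function $u_N$ solves $Lu_N=f(u_N)$ away from the bands
$\{|t-\beta_{iN}|\le1\}$.

\medskip\noindent\textit{Step 2. The limit $N\to\infty$.}
Keep $\eps$ fixed. The functions $u_N$ are uniformly bounded, and
$\beta_{iN}\to\infty$. Along a diagonal subsequence, each parameter
converges and $u_N$ converges in $C^2_{\rm loc}(X)$ to a solution $u$ of
$Lu=f(u)$ on all of $X$.

Fix $t_0$, independent of $\eps$, such that $\rho^{-2}g$ has positive
scalar curvature for $t\ge t_0$. If $\eps$ was chosen small enough, then
$u_N=\bar u+o(\eps)$ gives
\begin{equation}\label{eq:lower}
 u\ge c>0\quad\text{on }X\setminus\{t>t_0\}\text{ and on every band }
 \{|t-\beta_{ij}|\le1\},\quad j=1,2,\dots
\end{equation}
The remaining components of $X$ are bounded. At a negative minimum in one
of them we would have $Lu<0=f(u)$. Hence $u\ge0$. The strong maximum
principle gives $u>0$, and elliptic regularity shows that $u$ is smooth.

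The metric $u^{2/k}\rho^{-2}g$ is conformal to $g$ and has scalar curvature
$4n(n-1)$. A curve that leaves every compact subset of $X$ crosses
infinitely many of the disjoint bands in \eqref{eq:lower}, and each
crossing has length at least a fixed positive constant. Therefore the
metric is complete.
\end{proof}

\subsection{The round case}

This case is Schoen's theorem \cite{schoen}. It follows from the same
construction with a different background family.

\begin{proof}[Proof of Theorem~\ref{thm:main} for the round class]
If $m=2$, the product metric on $\R\times\Sph^{n-1}$ has the required
properties. Let $m\ge3$. Every puncture is in case (a) of
Lemma~\ref{lem:normal}. Let $\mathcal M$ be the $(n+1)$-dimensional
manifold of bubbles on $M$. In stereographic coordinates from a point
outside $P$, the value $v(p_i)$ is a fixed positive multiple of
$(\lambda/(\lambda^2+|p_i-y|^2))^k$, where $\lambda>0$ and $y\in\R^n$. At
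most one puncture is close to $y$, so
$\prod_iv(p_i)=O(\lambda^{(m-2)k})$ as $\lambda\to0$. If $\lambda$ stays
away from zero and $\lambda+|y|\to\infty$, every factor tends to zero.
Hence $\ell(v)=-\sum_i\log v(p_i)$ tends to $+\infty$ at infinity in
$\mathcal M$. Let $D$ be a nonempty sublevel set of $\ell$ at a regular
value. Define $E_v$ as in \eqref{eq:EU}, using $T_v\mathcal M$ and a fixed
cutoff supported in $M\setminus P$. The proof of Lemma~\ref{lem:kernel}
shows that this is a background family, with $\Psi_v=0$.

For a unit variation $\dot v$, repeat Step 1 of
Proposition~\ref{prop:gradient} on $S=X\setminus\{t>T/2\}$, with $v$ and
$\dot v$ in place of $U$ and $Z$. There are no curvature terms, since
$Lv=f(v)$ and $(L-f'(v))\dot v=0$. The function $w=u-v$ is $O(\eps)$ on $S$
and $o(\eps)$ on compact sets, so $\int_S\dot v\,\mathcal N_v(w)=o(\eps^2)$.
At $t=T/2$ we have $w=b_1e^{kt}+o(\eps)$ in $C^1$. Therefore
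\[
 \dot J=-2k\omega\sum_i\dot a_{i0}b_{i1}+o(\eps^2)=\dot{\mathcal G}+o(\eps^2).
\]
The faces $s_{ij}=\pm A$ and $|\zeta_{ij}|=R$ are treated as before. At a
point of $\partial D$ on neither kind of face, let $\dot v$ be the inward
unit normal, and vary the first gaps at the same time by
$\dot\tau_{i1}=\dot a_{i0}/(ka_{i0})$. This leaves each product
$a_{i,j-1}b_{ij}$ unchanged to first order, so $\dot{\mathcal G}=0$. Hence
\[
 \dot I=-\eps^2\sum_i\dot\tau_{i1}+o(\eps^2)
 =\frac{\eps^2}k\dd\ell(\dot v)+o(\eps^2)<0 .
\]
Lemma~\ref{lem:waz} gives a critical point for every $N$, and Step 2 of
Section~\ref{sec:nonround} applies without change.
\end{proof}

\end{document}
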